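\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\parskip \medskipamount

\begin{document}

\title{\Large\textbf{A Short Proof of the Blanchet--Stauffer Theorem on Sampling Binary Contingency Tables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The configuration model builds a table with prescribed row and column sums, of total $N$, from a uniformly random matching between two sets of $N$ tokens. Blanchet and Stauffer determined exactly when this table is binary with probability bounded away from $0$ as $N\to\infty$. We give a short, self-contained proof of their theorem. One bijection, made of two transpositions, gives both an upper and a lower bound on the probability. The proof needs no variance computation, inclusion--exclusion or Poisson approximation, and its lower bound treats rows of all sizes together.
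\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathbf r=(r_1,\dots,r_m)$ and $\mathbf c=(c_1,\dots,c_n)$ be non-increasing vectors of positive integers, each with sum $N$. A \emph{binary contingency table} is a $0$--$1$ matrix with row sums $\mathbf r$ and column sums $\mathbf c$, and $\Omega_{\mathbf r,\mathbf c}$ denotes the set of these matrices.

In the configuration model~\cite{bollobas}, row $i$ owns $r_i$ tokens of type~1 and column $j$ owns $c_j$ tokens of type~2. One of the $N!$ perfect matchings between the two types is chosen uniformly, and $T_{i,j}$ counts the matched pairs that join row $i$ to column $j$. Every binary table arises from the same number of matchings. Hence repeating the experiment until $T$ is binary samples uniformly from $\Omega_{\mathbf r,\mathbf c}$, and takes $1/P$ trials on average, where
\[
  P=\mathbf P(T\in\Omega_{\mathbf r,\mathbf c}).
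\]

An \emph{input sequence} $S=(\mathbf r,\mathbf c)_N$ specifies a pair of vectors for each large $N$. We put $r_i=0$ for $i>m$ and $c_j=0$ for $j>n$. As in~\cite{BS}, we assume throughout that
\[
  r_1\ge c_1\ge 2 .
\]
The first inequality can be arranged by transposing, and $P=1$ if the second fails. For a subsequence $S'$ of $S$, let
\[
  \kappa(S')=\min\{i\ge1\colon r_i=o(N)\text{ along }S'\},
\]
with $\kappa(S')=\infty$ if there is no such $i$. We give a new proof of the following result.

\begin{theorem}[Blanchet and Stauffer~\cite{BS}]\label{thm:main}
An input sequence $S$ has $P=\Omega(1)$ as $N\to\infty$ if and only if it satisfies both of these conditions:
\begin{enumerate}
\item\label{it:1} $\sum_{i=1}^m\sum_{j=1}^n r_i(r_i-1)c_j(c_j-1)=O(N^2)$.
\item\label{it:2} Along every subsequence $S'$ of $S$,
\[
  \limsup\sum_{i\ge\kappa(S')}\frac{r_i}{N}>0
  \qquad\text{or}\qquad
  \limsup c_1<\kappa(S').
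\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:infty}
We read the last inequality as saying that $c_1<\kappa(S')$ for all but finitely many terms of $S'$. In particular, it holds whenever $\kappa(S')=\infty$. This reading matters only when both sides are infinite, a case not discussed in~\cite{BS}, and there the theorem would be false without it. For example, for odd $N$ take $\mathbf c=(2,1,\dots,1)$ and $r_i=\lfloor N/2^i\rfloor$ for $i\le\log_2N$, padded with ones. For even $N$ take $\mathbf r=\mathbf c=(\lfloor N^{1/4}\rfloor,1,\dots,1)$. Then $\kappa(S)=\limsup c_1=\infty$, while $P\to2/3$ for odd $N$ and $P\to1$ for even $N$.
\end{remark}

The proof also gives a form of the criterion that does not mention subsequences.

\begin{corollary}\label{cor:tail}
We have $P=\Omega(1)$ if and only if condition~\ref{it:1} holds and $\sum_{i\ge c_1}r_i=\Omega(N)$.
\end{corollary}

\section{Related Work}\label{sec:related}

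Blanchet and Stauffer~\cite{BS} obtain the necessity of condition~\ref{it:1} from a variance estimate. For sufficiency when $r_1=o(N)$, they split the table into two regions, condition on one region being zero, bound the probability of an entry larger than $2$, and apply inclusion--exclusion under the conditioning. The case $r_1=\Omega(N)$ takes four more lemmas, and a subsequence argument joins the two cases.

Janson had proved the corresponding theorem for symmetric tables in~\cite{janson1}, using switchings and Poisson approximation. In~\cite{janson2} he reproved it by comparing all moments of the number of loops and double edges with those in a model with independent Poisson entries. He also adapted that method to give a second proof of Theorem~\ref{thm:main}. His version of condition~\ref{it:2} asks that $\sum_{i\ge\min\{c_1,k\}}r_i=\Omega(N)$ for each fixed $k$, together with the transposed statement; Corollary~\ref{cor:tail} is a close variant. Angel, van der Hofstad and Holmgren~\cite{AHH} use Stein's method to approximate $P$ with an explicit error term. That term need not tend to $0$ under the conditions of Theorem~\ref{thm:main}, for instance when $r_1$ and $c_1$ have order $\sqrt N$.

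Our proof relies on no outside result, but its devices are known ones. Removing double edges by switchings goes back to McKay~\cite{mckay} and McKay and Wormald~\cite{MW}. Gao and Ohapkin~\cite{GO} bound the number of unusable switchings by a sum of largest degrees, as we do in Lemma~\ref{lem:safe}. Lemma~\ref{lem:bij} is a partial Fisher--Yates shuffle. Such maps appear in work on the local lemma for permutations~\cite{ES,HS} and, run backwards, in the couplings of~\cite{AHH}. Our first upper bound is in essence a size-bias argument; see~\cite{GG} for tail bounds of that kind.

Imposing constraints one at a time, as we do for the lower bound, is the scheme of the proof of the local lemma. Lu and Sz\'ekely~\cite{LS} applied that lemma to the configuration model. Their estimates require the events in conflict with any given one to have small total probability, which the conditions of Theorem~\ref{thm:main} do not guarantee.

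The simplification here comes from two observations. First, under conditions~\ref{it:1} and~\ref{it:2}, \emph{every} double edge of \emph{every} matching can be removed in $\Omega(N^2)$ ways without creating another one. So there are no atypical matchings or large rows to set aside. Second, inserting a double edge into a binary table creates at most ten double edges, whatever the row and column sums are.

\section{Preliminaries}\label{sec:prelim}

Let $Y$ be the set of type-2 tokens. An \emph{edge} $ab$ consists of a type-1 token $a$ and a type-2 token $b$. A \emph{matching} is a set of $N$ disjoint edges, and $\cM$ is the set of all matchings. Two tokens joined by an edge of a matching are \emph{partners}.

A \emph{double edge} is a set $\{ab,a'b'\}$ in which $a\ne a'$ belong to one row and $b\ne b'$ belong to one column. A matching gives a binary table exactly when it contains no double edge. We write $\cA$ for the set of such matchings, so $P=|\cA|/N!$. The number of possible double edges is
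\[
  K=\frac{RC}{2},\qquad\text{where}\quad R=\sum_i r_i(r_i-1),\quad C=\sum_j c_j(c_j-1).
\]
Thus condition~\ref{it:1} says that $K=O(N^2)$. We also set
\[
  M_k=\sum_{i\ge k}r_i,\qquad M=M_{c_1},\qquad L=\sum_{j\le r_1\colon c_j\ge2}c_j .
\]

To \emph{switch} two tokens of $Y$ is to exchange their partners; switching a token with itself does nothing. For each double edge $B=\{ab,a'b'\}$, fix an order of its two edges, and let $\cM_B$ be the set of the $(N-2)!$ matchings that contain $B$. For $\pi\in\cM_B$, let $\Phi_B(\pi,y,y')$ be the matching obtained from $\pi$ by switching $b$ with $y$ and then $b'$ with $y'$.

\begin{lemma}\label{lem:bij}
The map $\Phi_B\colon\cM_B\times(Y\setminus\{b'\})\times Y\to\cM$ is a bijection.
\end{lemma}
\begin{proof}
The first switch leaves $a'b'$ in place, so $y'$ is the partner of $a'$ in $\Phi_B(\pi,y,y')$. Knowing $y'$, we undo the second switch. Now $y$ is the partner of $a$, and undoing the first switch recovers $\pi$. Hence $\Phi_B$ is injective, and both sets have $N!$ elements.
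\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We deduce the theorem from three propositions, proved in Sections~\ref{sec:upper}--\ref{sec:det}. The first two are inequalities for a single pair $(\mathbf r,\mathbf c)$. The third involves no probability.

\begin{proposition}\label{prop:upper}
We have $P\le 10N^2/K$, and $P\le kM_k/N$ for every $1\le k\le c_1$.
\end{proposition}

\begin{proposition}\label{prop:lower}
If $M>L$, then $P\ge\exp\bigl(-K/(M-L)^2\bigr)$.
\end{proposition}

\begin{proposition}\label{prop:det}
Condition~\ref{it:1} implies $L=o(N)$. Conditions~\ref{it:1} and~\ref{it:2} together imply $M=\Omega(N)$.
\end{proposition}

Suppose that both conditions hold. Then $K=O(N^2)$, and $M-L=\Omega(N)$ by Proposition~\ref{prop:det}. Proposition~\ref{prop:lower} gives $P=\Omega(1)$.

Conversely, suppose that $P=\Omega(1)$. The first bound of Proposition~\ref{prop:upper} gives condition~\ref{it:1}. If condition~\ref{it:2} failed along $S'$, then $\kappa=\kappa(S')$ would be finite, $M_\kappa$ would be $o(N)$ along $S'$, and infinitely many terms of $S'$ would have $c_1\ge\kappa$. Along those terms the second bound gives $P\le\kappa M_\kappa/N\to0$, a contradiction. This proves Theorem~\ref{thm:main}.

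The sufficiency argument used condition~\ref{it:2} only through its consequence $M=\Omega(N)$, so Corollary~\ref{cor:tail} follows as well.

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

Let $\cG$ be the set of matchings that contain at most ten double edges. We claim that $\Phi_B(\pi,y,y')\in\cA$ implies $\pi\in\cG$. Indeed, the two switches remove at most four edges of $\pi$. The surviving edges belong to a matching in $\cA$, so they lie in distinct entries of the table. Each removed edge therefore forms a double edge with at most one surviving edge, and $\pi$ contains at most $4+\binom42=10$ double edges.

Since $\Phi_B$ is onto, the claim gives $|\cA|\le N^2|\cG\cap\cM_B|$ for every $B$. Summing over the $K$ double edges,
\[
  K|\cA|\le N^2\sum_B|\cG\cap\cM_B|\le 10N^2|\cG|\le 10N^2\,N!,
\]
which is the first bound.

For the second, fix $k$ tokens of column~$1$. If the table is binary, their partners lie in $k$ distinct rows, so one of them lies in a row $i\ge k$. For each of the $k$ tokens this has probability $M_k/N$, and the union bound gives $P\le kM_k/N$. \qed

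\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Given a matching and a token $b\in Y$, call $y\in Y$ \emph{safe for $b$} if $y$ is outside the column of $b$ and, after $b$ is switched with $y$, neither new edge lies in a double edge of the resulting matching. Such a switch creates no double edge and destroys all those that use $b$. Put $D=M-L>0$.

\begin{lemma}\label{lem:safe}
In any matching, if the column of $b$ has at least two tokens, then at least $D$ tokens are safe for $b$.
\end{lemma}
\begin{proof}
Let $b$ lie in column $j$ and let its partner lie in row $i$. Discard every $y\in Y$ such that
\begin{itemize}
\item[(a)] the partner of $y$ is in the same row as the partner of some token $z\ne b$ of column $j$, or
\item[(b)] the column of $y$ has at least two tokens, and one of them has its partner in row $i$.
\end{itemize}
Rule~(a) involves at most $c_1-1$ rows, so it discards at most $\sum_{h<c_1}r_h=N-M$ tokens. Rule~(b) involves at most $r_1$ columns, each with at least two tokens, so it discards at most $L$ tokens. At least $M-L$ tokens remain.

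Let $y$ be one of them. Rule~(b) discards all of column $j$, so $y$ lies in another column. After the switch, the new edge at $b$ is alone in its entry of the table because of~(a), and the new edge at $y$ is alone in its entry because of~(b).
\end{proof}

List the double edges in any order as $B_1,\dots,B_K$, and let $\cA_t$ be the set of matchings that contain none of $B_1,\dots,B_t$. Thus $\cA_0=\cM$ and $\cA_K=\cA$.

A matching $\pi\in\cA_{t-1}\setminus\cA_t$ contains $B_t=\{ab,a'b'\}$. Switch $b$ with a token $y$ that is safe for $b$; note that $y\ne b'$. Then switch $b'$ with a token $y'$ that is safe for $b'$ in the new matching. By Lemma~\ref{lem:safe} there are at least $D^2$ choices of $(y,y')$. Each choice destroys $B_t$ and creates no double edge, so $\Phi_{B_t}(\pi,y,y')\in\cA_t$. Since $\Phi_{B_t}$ is injective,
\[
  D^2\,|\cA_{t-1}\setminus\cA_t|\le|\cA_t|,
  \qquad\text{that is,}\qquad
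  |\cA_{t-1}|\le(1+D^{-2})\,|\cA_t| .
\]
Applying this for $t=1,\dots,K$ gives $N!\le(1+D^{-2})^K|\cA|\le e^{K/D^2}|\cA|$. \qed

\section{Proof of Proposition~\ref{prop:det}}\label{sec:det}

Assume condition~\ref{it:1}, that is, $RC=O(N^2)$. Since $x^2\le2x(x-1)$ for $x\ge2$, we have $L\le r_1c_1\le r_1^2\le2R$, and the Cauchy--Schwarz inequality gives $L^2\le2r_1C$. Hence
\[
  L^5\le 2R\,(2r_1C)^2\le16(RC)^2=O(N^4),
\]
so $L=o(N)$.

Next apply the Cauchy--Schwarz inequality to $N-M=\sum_{i<c_1}r_i$. Using $x^2\le2x(x-1)+1$ and $c_1\le r_1\le R$, we get
\begin{equation}\label{eq:c1}
  c_1(N-M)^2\le c_1(c_1-1)\sum_{i<c_1}r_i^2\le C(2R+c_1)\le3RC=O(N^2).
\end{equation}
Suppose that $M$ is not $\Omega(N)$, so that $M=o(N)$ along some subsequence. By~\eqref{eq:c1}, $c_1$ is bounded along it, and so equals a constant $k$ along a further subsequence $S'$. Along $S'$ we have $r_k\le M=o(N)$. Therefore $\kappa=\kappa(S')\le k=c_1$, and
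\[
  M_\kappa\le k\,r_\kappa+M=o(N).
\]
Both alternatives in condition~\ref{it:2} thus fail along $S'$. \qed

\section{Conclusions}\label{sec:conc}

The two directions of Theorem~\ref{thm:main} rest on the same map $\Phi_B$. Its surjectivity gives the necessity of condition~\ref{it:1}, and its injectivity gives sufficiency. Condition~\ref{it:2}, which is necessary by a union bound, ensures that there are enough safe switches. The argument does not recover Janson's asymptotic formula for $P$ when $r_1=o(N)$~\cite{janson2}. In exchange, Propositions~\ref{prop:upper} and~\ref{prop:lower} have no error terms, so they bound the expected number of trials of the sampler for an individual input.

\end{document}
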